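\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\tOmega}{\tilde{\Omega}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\s}{s}
\newcommand{\Dp}{\D^{\mathrm{prod}}}
\newcommand{\UCmin}{\UC_{\min}}

\title{Hard Functions That Are Easy on Every Product Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the randomized query complexity of a total Boolean function can be
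super-quadratically larger than its average-case query complexity under the
hardest product distribution: $\R(f)=\Omega(\Dp(f)^{2+c})$ for a constant $c>0$.
The previous separation, due to Sanyal, used the NAND tree, which cannot give a
power above $1.51$. In particular, a quadratic relationship between
deterministic and randomized query complexity cannot be proved by exhibiting
hard product distributions.

The proof combines a pointer function with short unambiguous certificates and a
way of composing average-case algorithms that avoids error reduction. We also
obtain a nearly quadratic separation between quantum query complexity and $\Dp$.
\end{abstract}

\section{Introduction}

Product distributions are the first place one looks for hard inputs. By Yao's
principle \cite{Yao77}, the randomized query complexity $\R(f)$ of
$f:\B^n\to\B$ is the depth that a decision tree needs in order to compute $f$
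with bounded error under the hardest input distribution. If we only allow
distributions whose bits are independent, each with its own bias, we get a
smaller measure, denoted $\Dp(f)$ (see Section~\ref{sec:prelim} for definitions).

Much more is known about $\Dp(f)$ than about $\R(f)$. It is the measure that the
inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS05} lower bounds.
It is at most quadratic in approximate certificate complexity \cite{Smy02} and
in the logarithm of the partition bound \cite{HJR16}, and it satisfies the
composition theorem $\R(f\circ g)=\tOmega(\R(f)\Dp(g))$ \cite{San24}. It is
therefore natural to ask how much is lost in passing from $\R$ to $\Dp$. For
total functions, Huang's theorem \cite{Hua19} limits the loss to a sixth power,
and for monotone functions the loss is at most quadratic
(Section~\ref{sec:limits}). Does the quadratic bound hold for all total functions?

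A positive answer in the form $\D(f)=O(\Dp(f)^2)$ would also determine the power
of randomness in query complexity. The largest known gap between $\D(f)$ and
$\R(f)$ is quadratic \cite{ABB+17}, while the best upper bound is
$\D(f)=O(\R(f)^{2.943})$, a recent improvement by Kothari \cite{Kot26} of Nisan's
cubic bound \cite{Nis91}.

The only polynomial separation between $\R$ and $\Dp$ that we know of is due to
Sanyal \cite{San24}, and is attained by the NAND tree. That function has
$\R(f)=\Theta(n^{0.7537\ldots})$ \cite{SW86,San95} and sensitivity
$\Theta(\sqrt n)$, so by Lemma~\ref{lem:sens} the power it gives is below $1.51$.
We show that the quadratic bound is false.

\begin{theorem}\label{thm:main}
There are a constant $c>0$ and a family of total Boolean functions, with $\R(f)$
unbounded, such that for every constant error $\eps\in(0,1/2)$,
\[\R(f)=\Omega\big(\Dp_\eps(f)^{2+c}\big).\]
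\end{theorem}

The first step is a connection between $\Dp$ and one-sided unambiguous
certificate complexity $\UCmin$. Ben-David, Hatami and Tal \cite{BHT17} reduce
the sensitivity of a function by requiring several copies of the input to
satisfy the same unambiguous certificate. We observe that this transformation
also makes a function easy on product distributions, because independent copies
are unlikely to agree on any certificate outside a short list.

\begin{theorem}\label{thm:uc}
For every total Boolean function $f$ there is a total Boolean function $f'$ such
that $\Dp_\eps(f')\le 2\UCmin(f)/\eps$ for all $\eps>0$, and $M(f')\ge M(f)$ for
$M\in\{\D,\R,\Q\}$.
\end{theorem}

\begin{corollary}\label{cor:quantum}
There is a family of total Boolean functions with $\Q(f)=\tOmega(\Dp(f)^2)$.
\end{corollary}

\paragraph{Going beyond quadratic.}
Since $\D(f)\le\UCmin(f)^2$, Theorem~\ref{thm:uc} cannot give
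Theorem~\ref{thm:main}. We need a second source of savings, and we use a familiar
one. If a conjunction of $u$ independent events holds with probability at most
$u^{-\Omega(1)}$, then a suitable order of checking them uses only $O(u/\log u)$
checks in expectation. Consequently, in a recursive construction, it is cheaper
by a logarithmic factor to evaluate a subfunction that almost always rejects.

To exploit this we use a gadget whose certificates ask $k$ subfunctions to accept
and about $k\ln k$ subfunctions to reject. The gadget multiplies worst-case cost
by $\Omega(k^2\log k)$. After we apply the transformation with $O(\log\log k)$
copies, it multiplies the cost under any product distribution by only
$O(k\log\log k)$. For a large constant $k$ the first factor exceeds the square of
the second, and recursion turns this into a polynomial gap.

The main difficulty is the error. An average-case algorithm cannot be amplified
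by repetition, yet the error allowed to a subfunction shrinks exponentially with
its depth. Moreover, our gadget is expensive to evaluate exactly under some
product distributions. We deal with this by letting the cost grow as a small
power of $1/\eps$, and by evaluating a subfunction coarsely when it is unlikely
to affect the output. We show that whenever the gadget is expensive, all of its
inputs can be evaluated very coarsely.

\paragraph{Limitations.}
Theorem~\ref{thm:main} rules out a quadratic relationship, but it does not
determine the optimal power, which lies between $2+c$ and $6$. Our constant $c$
is very small. We also do not improve the known separation between $\D$ and $\R$.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:uc} analyzes
the transformation and proves Theorem~\ref{thm:uc} and
Corollary~\ref{cor:quantum}. Section~\ref{sec:main} proves
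Theorem~\ref{thm:main}. Section~\ref{sec:limits} explains how large a separation
can possibly be.

\section{Preliminaries}\label{sec:prelim}

\subsection{Query Complexity and Product Distributions}

We write $\D(f)$, $\R(f)$ and $\Q(f)$ for the deterministic, randomized and
quantum query complexities of $f$, the last two with error $1/3$. For a
distribution $\mu$ on inputs, $\D^\mu_\eps(f)$ is the least depth of a decision
tree that disagrees with $f$ on a set of $\mu$-measure at most $\eps$. We set
\[\Dp_\eps(f):=\max_{\mu\text{ product}}\D^\mu_\eps(f),\qquad
\Dp(f):=\Dp_{1/3}(f).\]
The tree may depend on $\mu$, and $\Dp(f)\le\R(f)$.

We also use functions $g:\Sigma^n\to\Sigma'$ over finite alphabets, where one
query reveals one symbol. A coordinate $c$ is \emph{pivotal} at $x$ if some
change to $x_c$ changes $g(x)$. This does not depend on the value of $x_c$.

\subsection{Unambiguous Certificates}

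A partial assignment $\tau$ prescribes symbols for some of the coordinates. We
call each of these prescriptions a \emph{literal}, and say that $x$
\emph{satisfies} $\tau$ if all of the literals hold. Two partial assignments
\emph{conflict} if they prescribe different symbols for some coordinate.

Let $\Gamma$ be a set of labels and let $\bot\notin\Gamma$ be a blank symbol. An
\emph{unambiguous description} of $g:\Sigma^n\to\Gamma\cup\{\bot\}$ is a set $U$
of pairwise conflicting partial assignments, called certificates, each with a
label, such that $g(x)$ is the label of the certificate that $x$ satisfies, and
$g(x)=\bot$ if there is none. For Boolean $f$ we identify $0$ with $\bot$. Then
$\UC_1(f)$ is the least $u$ such that $f$ has an unambiguous description with at
most $u$ literals per certificate, and
$\UCmin(f):=\min\{\UC_1(f),\UC_1(\neg f)\}$.

\subsection{Known Relationships}

Let $\s(f)$, $\bs(f)$ and $\deg(f)$ denote sensitivity, block sensitivity and
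real degree. Every total Boolean function satisfies $\D(f)\le\bs(f)\deg(f)$
\cite{Mid04}, $\bs(f)\le2\deg(f)^2$ \cite{NS94} and $\deg(f)\le\s(f)^2$
\cite{Hua19}. Hence $\D(f)=O(\s(f)^6)$. For monotone functions,
$\D(f)\le\s(f)^2$ \cite{Nis91}. Ambainis, Kokainis and Kothari \cite{AKK16},
building on \cite{ABK16}, gave a family of total Boolean functions with
$\Q(f)=\tOmega(\UCmin(f)^2)$. The proof of Theorem~\ref{thm:main} uses none of
these results.

\section{Product Distributions and Unambiguous Certificates}\label{sec:uc}

For $t=3$ and Boolean functions, the following is the desensitizing
transformation of \cite{BHT17}.

\begin{definition}[Agreement of Copies]
Let $U$ be an unambiguous description of $g:\Sigma^n\to\Gamma\cup\{\bot\}$. The
function $g^{(t)}$ takes $t$ strings in $\Sigma^n$, called \emph{layers}. If all
layers satisfy the same $\tau\in U$, it outputs the label of $\tau$. Otherwise it
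outputs $\bot$.
\end{definition}

Note that $g^{(t)}(x,\ldots,x)=g(x)$. If the layers are random, we write
$\pi_a(\tau)$ for the probability that layer $a$ satisfies $\tau$. Since the
certificates conflict, $\sum_\tau\pi_a(\tau)\le1$ for each $a$.

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
Negating $f$ if needed, let $U$ be an unambiguous description of $f$ with at most
$u=\UCmin(f)$ literals per certificate, and let $f':=f^{(2)}$. An algorithm for
$f'$ computes $f$ when run on $(x,x)$, which gives $M(f')\ge M(f)$.

Fix a product distribution. Fewer than $1/\eps$ certificates have
$\pi_1(\tau)>\eps$. Check each of them in both layers, and accept if one of them
holds in both. This takes at most $2u/\eps$ queries. The layers are independent,
so the error is $\sum_{\tau:\,\pi_1(\tau)\le\eps}\pi_1(\tau)\pi_2(\tau)\le\eps$.
\end{proof}

Applying Theorem~\ref{thm:uc} to the functions of \cite{AKK16} proves
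Corollary~\ref{cor:quantum}. For Theorem~\ref{thm:main} we need a version of this
argument that survives the loss of one layer.

\begin{lemma}[Heavy Certificates]\label{lem:heavy}
Suppose that the $t\ge4$ layers are independent, and let $\kappa\in(0,1)$. Call
$\tau\in U$ \emph{heavy} if $\pi_a(\tau)\ge\kappa$ for more than $t/2$ layers
$a$, and \emph{light} otherwise. Then there are fewer than $2/\kappa$ heavy
certificates, and
\[\Pr[\text{some light certificate is satisfied by at least $t-1$ layers}]
\le t\kappa^{t/2-2}.\]
\end{lemma}

\begin{proof}
We have $\sum_\tau\sum_a\pi_a(\tau)\le t$, and each heavy certificate contributes
more than $\kappa t/2$. For the second claim, fix a layer $a_0$ to be omitted and
any other layer $a_1$. If $\tau$ is light, then $\pi_a(\tau)<\kappa$ for at least
$t/2-2$ layers $a\notin\{a_0,a_1\}$. Hence
\[\sum_{\tau\text{ light}}\ \prod_{a\ne a_0}\pi_a(\tau)
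\le\kappa^{t/2-2}\sum_\tau\pi_{a_1}(\tau)\le\kappa^{t/2-2}.\]
A union bound over $a_0$ finishes the proof.
\end{proof}

\section{A Super-Quadratic Separation between $\R$ and $\Dp$}\label{sec:main}

Throughout this section, $k$ is a sufficiently large constant, and
\begin{gather*}
\lambda:=\lfloor\ln k\rfloor,\qquad m:=\lambda k,\qquad
t:=\lceil150\ln\ln k\rceil,\qquad N:=tmk,\\
\kappa:=k^{-1/4},\qquad\theta:=1/\ln(2N),\qquad K:=200tk.
\end{gather*}
Note that $(2N)^\theta=e$ and $2N\le k^3$. We will show that one level of
recursion multiplies worst-case cost by $mk/4$, and multiplies cost under product
distributions by at most $K$.

\subsection{A Gadget over Large Alphabets}

Our gadget is a variant of the pointer function of G\"o\"os, Pitassi and Watson
\cite{GPW15}. We split the pointers into additive shares, much as the cheat
sheets in \cite{ABB+16} are split between two players. The certificates carry
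labels so that gadgets over large alphabets can be composed, a technique from
\cite{Goo15} that is also used in \cite{BHT17}.

For a finite abelian group $\Gamma$, let $\Gamma^+:=\Z_k^m\times\Gamma$ and
$\Sigma(\Gamma):=\Gamma\cup\{\bot\}$.

\begin{definition}[The Gadget]
The input to $g_\Gamma$ is an array with $m$ columns. Each column has $k$ cells,
indexed by $\Z_k$, and each cell holds a symbol of $\Sigma(\Gamma^+)$. Column $j$
\emph{wins with label} $\gamma\in\Gamma$ if
\begin{enumerate}
\item no cell of column $j$ is blank, and the sum of its cells is
$(p,\gamma)\in\Z_k^m\times\Gamma$; and
\item for every $i\ne j$, cell $p_i$ of column $i$ is blank.
\end{enumerate}
The output is the label of the winning column, or $\bot$ if no column wins.
\end{definition}

There is one certificate for each column $j$ and each way of filling it with
elements of $\Gamma^+$. It consists of these $k$ non-blank literals and the $m-1$
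blank literals they point to. Two certificates for the same column conflict in
that column. Certificates for columns $j\ne j'$ conflict in column $j'$, where
only the first requires a blank. So $g_\Gamma$ is well defined, and we form
$g_\Gamma^{(t)}$, which has $N$ inputs, from this unambiguous description.

Let $G_{0,\Gamma}$ and $F_{0,\Gamma}$ be the identity function on
$\Sigma(\Gamma)$, and define
\[G_{h+1,\Gamma}:=g_\Gamma\circ G_{h,\Gamma^+},\qquad
F_{h+1,\Gamma}:=g^{(t)}_\Gamma\circ F_{h,\Gamma^+},\]
where each input of the outer function is computed from its own block of
variables. Giving every gadget $t$ identical layers turns $F_{h,\Gamma}$ into
$G_{h,\Gamma}$. It therefore suffices to prove a lower bound for $G$ and an upper
bound for $F$.

\subsection{Hardness in the Worst Case}

We show that it is hard to find the one symbol on which the output depends. This
is a distributional form of the sabotage argument of Ben-David and Kothari
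\cite{BK18}.

\begin{definition}[Starred Strings]
A \emph{starred string} $z$ has exactly one entry equal to $*$. We write
$z[\sigma]$ for the result of replacing $*$ by $\sigma$. We say that $z$ is
\emph{open} for a function $G$ if $G(z[\sigma])$ takes every value in the output
alphabet as $\sigma$ varies. A random starred string $Z$ has \emph{hardness} $H$
if every randomized algorithm querying $Z$ satisfies
\[\E[\text{number of queries}]\ge H\cdot\Pr[\text{the $*$ is queried}].\]
\end{definition}

\begin{lemma}\label{lem:needle}
Take a random string of length $n$ with no $*$, and overwrite an independent,
uniformly random position with $*$. The result has hardness $n/2$.
\end{lemma}

\begin{proof}
Condition on the original string and on the coins of the algorithm. We may assume
that the algorithm never repeats a query and stops upon seeing $*$. It then scans
a fixed list of $q\le n$ positions. It succeeds with probability $q/n$, and its
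expected number of queries is $\sum_{i=1}^q(n-i+1)/n\ge q/2$.
\end{proof}

\begin{lemma}[Hardness Multiplies]\label{lem:mult}
Let $Y$ be a random starred string of length $n$ and hardness $H$. Let
$Z^1,\ldots,Z^n$ be random starred strings of hardness $H'$, independent of each
other and of $Y$. Let $\varphi$ be any function whose values are symbols other
than $*$. Form a string whose $i$-th block is $Z^i$ if $Y_i=*$, and is
$Z^i[\varphi(Y_i,Z^i)]$ otherwise. This string has hardness $HH'$.
\end{lemma}

\begin{proof}
Fix an algorithm $A$ for the composed string. Say that $A$ \emph{opens} block $i$
if it queries the position at which $Z^i$ has its $*$.

An algorithm for $Y$ can sample all the $Z^i$ itself and simulate $A$, querying
$Y_i$ only when block $i$ is first opened. Thus
$\sum_i\Pr[A\text{ opens block }i]\ge H\cdot\Pr[A\text{ queries the }*]$.

An algorithm for $Z^i$ can sample $Y$ and the other blocks itself and simulate
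$A$, forwarding the queries to block $i$ and halting if it sees $*$. Thus the
expected number of queries that $A$ makes to block $i$ is at least
$H'\cdot\Pr[A\text{ opens block }i]$. Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
For all $h$ and $\Gamma$, there is a random starred string of hardness $(mk/4)^h$
that is always open for $G_{h,\Gamma}$.
\end{lemma}

\begin{proof}
We first treat the gadget. Choose $p\in\Z_k^m$ and $j\in[m]$ uniformly. Put
$\bot$ in cell $p_i$ of every column $i\ne j$, and put $*$ in cell $p_j$ of
column $j$. Fill all other cells with independent uniform elements of $\Gamma^+$.
Call the resulting array $Y$.

The array is obtained by applying Lemma~\ref{lem:mult} to a string of $m$ blanks
with a uniformly placed $*$, and to $m$ independent columns, each with a
uniformly placed $*$. By Lemma~\ref{lem:needle}, it has hardness $(m/2)(k/2)$.

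It is also open for $g_\Gamma$. If we replace $*$ by $\bot$, then every column
contains a blank and the output is $\bot$. Given $\gamma\in\Gamma$, we can instead
replace $*$ by the element that makes column $j$ sum to $(p,\gamma)$, and then
the output is $\gamma$.

We now use induction on $h$. For $h=0$, take the string consisting of a single
$*$. For the inductive step, apply Lemma~\ref{lem:mult} to $Y$ and to independent
copies of the string for $G_{h,\Gamma^+}$. Let $\varphi(v,z)$ be a symbol $\sigma$
with $G_{h,\Gamma^+}(z[\sigma])=v$, which exists because $z$ is open. Each block
$i$ with $Y_i\ne*$ then evaluates to $Y_i$, and the remaining block can be made to
evaluate to anything. So the composed string is open.
\end{proof}

\subsection{Composing Algorithms under Product Distributions}

For a random variable $X$ with values in an alphabet $\Sigma(\Gamma)$, define its
\emph{weight} by
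\[w(X):=\begin{cases}1/\lambda&\text{if }\Pr[X\ne\bot]\le\kappa,\\
1&\text{otherwise.}\end{cases}\]
The weight records the savings that we expect for a subfunction that is almost
always blank.

A \emph{strategy} for a function is a randomized decision tree that always
computes it correctly and never repeats a query. In addition, it attaches a
\emph{tolerance} $\rho>0$ to each query. We write $c_s$ and $\rho_s$ for the
coordinate and the tolerance of the $s$-th query; sums over $s$ range over the
queries made. The next lemma is proved in Section~\ref{sec:gadget}.

\begin{lemma}[Gadget Strategy]\label{lem:gadget}
Let $X=(X_1,\ldots,X_N)$ be a random input to $g^{(t)}_\Gamma$ with independent
coordinates. There is a strategy for $g^{(t)}_\Gamma$ such that, on input $X$,
\begin{description}
\item[(a)] $\E\sum_s\rho_s\cdot\mathbf 1[c_s\text{ is pivotal at }X]\le1$, and
\item[(b)] $\E\sum_s w(X_{c_s})\,\rho_s^{-\theta}\le K\cdot w\big(g^{(t)}_\Gamma(X)\big)$.
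\end{description}
Here $w(X_c)$ is a number that depends only on the distribution of $X_c$.
\end{lemma}

When we compose, we will allow error $\eps\rho_s$ on the $s$-th query. Then (a)
bounds the total error and (b) bounds the total cost. Both are statements about
the true distribution of $X$, so we insist that errors do not change
distributions.

\begin{definition}[Simulators]
Let $x$ be a random input to a function $F$. An \emph{$\eps$-simulator} for
$F(x)$ is a randomized query algorithm whose output on $x$ has the same
distribution as $F(x)$, and differs from $F(x)$ with probability at most $\eps$.
\end{definition}

\begin{lemma}[Composition]\label{lem:upper}
Let $x$ be a random input to $F=F_{h,\Gamma}$ with independent coordinates. For
every $\eps>0$, there is an $\eps$-simulator for $F(x)$ whose expected number of
queries is at most $\lambda K^h\eps^{-\theta}w(F(x))$.
\end{lemma}

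\begin{proof}
If $\eps\ge1$, output an independent sample of $F(x)$ without making any query.
So assume $\eps<1$. If $h=0$, read the only symbol; this is within the bound
because $w\ge1/\lambda$.

Suppose the lemma holds for $h$, and consider
$F=g^{(t)}_\Gamma\circ F_{h,\Gamma^+}$. Write $g:=g^{(t)}_\Gamma$, and let $X_c$
be the value of $F_{h,\Gamma^+}$ on block $c$ of $x$. The $X_c$ are independent.
Run the strategy of Lemma~\ref{lem:gadget}, answering its $s$-th query by running
an $(\eps\rho_s)$-simulator on block $c_s$ with fresh coins.

Let $X^s$ be the string obtained from $X$ by substituting the answers to the
first $s$ queries (or to all of them, if fewer were made). Thus $X^0=X$. The
strategy is always correct and reads only entries of $X^N$, so the output is
$g(X^N)$.

Let the \emph{history} before step $s$ consist of the coins of the strategy,
together with the contents and the simulator coins of the blocks
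$c_1,\ldots,c_{s-1}$. It determines $c_s$ and $\rho_s$. Conditioned on it, the
other blocks are still independent and have their original distributions. In
particular, the $s$-th answer is conditionally distributed as $X_{c_s}$. It
follows that for every $s$, even after fixing the coins of the strategy, $X^s$
has the same distribution as $X$. Also, $(c_s,\rho_s)$ is exactly the $s$-th
query that the strategy makes on input $X^{s-1}$.

Taking $s=N$ shows that the output has the right distribution. We next bound the
error. If $g(X^s)\ne g(X^{s-1})$, then $c_s$ is pivotal at $X^{s-1}$ and the
$s$-th simulator errs. The first event is determined by the history and the
blocks other than $c_s$. Conditioned on these, the second event has probability
at most $\eps\rho_s$. Therefore, by (a),
\[\Pr[g(X^N)\ne g(X)]\le
\sum_s\E\big[\eps\rho_s\cdot\mathbf 1[c_s\text{ is pivotal at }X^{s-1}]\big]
\le\eps.\]
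Finally, given the history, the expected cost of step $s$ is at most
$\lambda K^h(\eps\rho_s)^{-\theta}w(X_{c_s})$. By (b), the total expected cost is
at most $\lambda K^{h+1}\eps^{-\theta}w(F(x))$.
\end{proof}

\subsection{A Strategy for the Gadget}\label{sec:gadget}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
We refer to the left side of (b) as the \emph{price} of a strategy. Let
$d_{i,r}$ be the probability that cell $r$ of column $i$ is blank in all $t$
layers. Let $r_i$ maximize $d_{i,r}$, and set
\[d_i:=d_{i,r_i},\qquad L:=\ln^2(2N).\]
We will use the following fact twice. If a coordinate $c$ is pivotal at $X$, then
some value of $X_c$ gives a non-blank output. Hence there is a certificate all of
whose literals hold in all layers of $X$, except possibly at $c$.

\paragraph{Case 1: $\sum_i(1-d_i)>L$.}
In this case every coordinate is very unlikely to be pivotal. Fix a coordinate
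$c$ in column $i_0$, and a layer $a$ that does not contain $c$. Suppose $c$ is
pivotal, and let $j$ be the column of the certificate given by the fact above.
The contents of column $j$ in layer $a$ determine the pointers $p$. For every
$i\notin\{j,i_0\}$, cell $p_i$ of column $i$ must be blank in all layers. Since
the columns are independent, a union bound over $j$ gives
\[\Pr[c\text{ is pivotal}]\le\sum_j\prod_{i\notin\{j,i_0\}}d_i
\le me^{2-L}=:\beta_0,\]
where we used $d_i\le e^{-(1-d_i)}$.

The strategy reads all $N$ coordinates with tolerance $1/(N\beta_0)$, so (a)
holds. We have $N^\theta\le e$, $(me^2)^\theta\le e$ and $e^{-L\theta}=1/(2N)$.
So the price is at most $N(N\beta_0)^\theta\le e^2/2\le K/\lambda$, which gives (b).

\paragraph{Case 2: $\sum_i(1-d_i)\le L$.}
Classify the certificates of $g_\Gamma$ as heavy or light according to
Lemma~\ref{lem:heavy}, with $\kappa=k^{-1/4}$. Let
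$\beta:=t\kappa^{t/2-2}$. For large $k$ we have $\beta\le k^{-t/10}$. Since
$\theta\ge1/(3\ln k)$, this gives
\begin{equation}\label{eq:beta}
\beta^\theta\le e^{-t/30}\le(\ln k)^{-5}.
\end{equation}
The strategy has two stages. The first decides whether a heavy certificate holds
in all layers, and uses tolerance $1/(2N)$.

\begin{enumerate}
\item For each pair of heavy certificates, pick a cell of layer $1$ on which they
conflict. Read the set $S$ of these cells; we have
$|S|\le2/\kappa^2=2\sqrt k$. At most one heavy certificate $\tau$ is consistent
with the answers. If there is none, go to the second stage.
\item Consider the literals of $\tau$, over all layers, that lie outside $S$.
Call such a literal \emph{shaky} if it fails with probability greater than
$\kappa$, and \emph{firm} otherwise. Check the shaky literals in any order, and
then the firm ones in a uniformly random order. At the first failure, go to the
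second stage. If all of them hold, output the label of $\tau$.
\end{enumerate}

The second stage evaluates the function exactly, using tolerance $1/(2N\beta)$
and reusing any answers that are already known.

\begin{enumerate}\setcounter{enumi}{2}
\item For each column $i$, read cell $r_i$ in all layers. The column
\emph{survives} unless all of these entries are blank.
\item Read each surviving column in all layers. If its first layer has no blank,
also read, in all layers, the $m-1$ cells to which that layer points.
\end{enumerate}

Only a surviving column can win in all layers, and step 4 checks the only
possible certificate for each such column. So the strategy is always correct.

\paragraph{Verifying (a).}
The first stage makes at most $N$ queries, so it contributes at most $1/2$.
Suppose that a coordinate $c$ is queried in the second stage and is pivotal. Some
certificate then holds everywhere except possibly at $c$. It cannot be heavy,
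because every heavy certificate has failed at a coordinate read in the first
stage. Hence a light certificate is satisfied by at least $t-1$ layers, which by
Lemma~\ref{lem:heavy} has probability at most $\beta$. So the second stage
contributes at most $N\cdot\beta/(2N\beta)=1/2$.

\paragraph{The price of the second stage.}
The expected number of columns that would survive step 3 is
$\sum_i(1-d_i)\le L$. So the expected number of queries is at most
\[tm+Lt(k+m)\le3tLm\le27tk\ln^3k.\]
Each query has price at most $(2N\beta)^\theta=e\beta^\theta$. By
\eqref{eq:beta}, the price of this stage is at most $27e\cdot tk/\ln^2k$, which
is at most $tk/\lambda$.

\paragraph{The price of the first stage.}
Here a query to $c$ has price $e\cdot w(X_c)$. Each shaky literal that is checked
fails with probability greater than $\kappa$, so the expected number of them that
are checked is at most $1/\kappa$. Together with $S$, this accounts for at most
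$3\sqrt k$ queries in expectation.

If a firm literal requires $X_c$ to be blank, then $\Pr[X_c\ne\bot]\le\kappa$, so
$w(X_c)=1/\lambda$. The total weight of the firm literals is therefore at most
$tk+tm/\lambda=2tk$. The price of both stages together is at most
\[e(3\sqrt k+2tk)+tk/\lambda\le K.\]
This proves (b) when the output has weight $1$.

\paragraph{The price when the output is almost always blank.}
Suppose now that $\Pr[g_\Gamma^{(t)}(X)\ne\bot]\le\kappa$. For a heavy $\tau$,
let $q_0(\tau)$, $q_1(\tau)$ and $q_2(\tau)$ be the probabilities that all of its
literals in $S$, all of its shaky literals, and all of its firm literals hold,
respectively. These three events are independent, and $q_0(\tau)$ is the
probability that $\tau$ is selected in step 1. Thus
\[\sum_\tau q_0(\tau)\le1\qquad\text{and}\qquad
\sum_\tau q_0(\tau)q_1(\tau)q_2(\tau)\le\kappa.\]
So the probability of selecting a certificate with $q_1q_2>\kappa^{1/2}$ is at
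most $\kappa^{1/2}$. Condition on selecting any other certificate $\tau$. There
are two possibilities.

If $q_1(\tau)\le\kappa^{1/4}$, then we reach the firm literals with probability
at most $\kappa^{1/4}$.

Otherwise $q_2(\tau)\le\kappa^{1/4}=k^{-1/16}$. Let $\phi_1,\phi_2,\ldots$ be the
failure probabilities of the firm literals, and let $\Phi$ be their sum. Since
each $\phi_i\le\kappa\le1/2$, we have $q_2(\tau)\ge e^{-2\Phi}$, and hence
$\Phi\ge(\ln k)/32$. Generate the random order by giving each firm literal an
independent uniform time in $[0,1]$. Literal $i$ is checked only if no earlier
one fails, which has probability
\[\int_0^1\prod_{j\ne i}(1-y\phi_j)\,dy\le\int_0^1e^{-y(\Phi-\kappa)}\,dy
\le\frac1{\Phi-\kappa}\le\frac{33}{\ln k}.\]

Altogether, the expected total weight of the firm literals that are checked is at
most
\[2tk\big(\kappa^{1/2}+\max\{\kappa^{1/4},\,33/\ln k\}\big)\le68tk/\lambda.\]
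The price of both stages is then at most
$e(3\sqrt k+68tk/\lambda)+tk/\lambda\le200tk/\lambda=K/\lambda$, as required.
\end{proof}

\subsection{Completing the Separation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the trivial group, so that $F_{h,\Gamma}$ has two output values.
Its input alphabet has size $k^{mh}+1$. Fix a surjection onto this alphabet from
$\B^b$, where $b=O(h)$, and apply it to every input symbol. This gives a total
Boolean function $f_h$.

A product distribution on the bits induces a product distribution on the symbols,
and reading a symbol costs $b$ queries. Take the $(\eps/2)$-simulator of
Lemma~\ref{lem:upper}, and stop it when it exceeds $2/\eps$ times its expected
cost. By Markov's inequality, the error is at most $\eps$. Fixing the coins, we
get
\begin{equation}\label{eq:up}
\Dp_\eps(f_h)\le b\lambda(2/\eps)^{1+\theta}K^h=O(hK^h).
\end{equation}

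Conversely, a bounded-error algorithm for $f_h$ with $q$ queries gives one for
$G_{h,\Gamma}$ with $q$ queries: use identical layers throughout, and encode each
symbol by a fixed preimage. Run this algorithm on the random string $Z$ of
Lemma~\ref{lem:lower}, stopping if it queries the $*$. Each outcome of $Z$ has two
completions with different values, whose acceptance probabilities differ by at
least $1/3$. So the $*$ is queried with probability at least $1/3$, and
\begin{equation}\label{eq:low}
\R(f_h)\ge\tfrac13(mk/4)^h.
\end{equation}

It remains to compare the two bases. We have
\[\frac{mk/4}{K^2}=\frac{\lambda}{160000\,t^2}
=\Theta\Big(\frac{\ln k}{(\ln\ln k)^2}\Big),\]
which exceeds $1$ when $k$ is large. Fix such a $k$, and choose $c>0$ with
$mk/4>K^{2+c}$. The theorem follows from \eqref{eq:up} and \eqref{eq:low} as
$h\to\infty$.
\end{proof}

\section{How Large Can the Separation Be?}\label{sec:limits}

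The known upper bounds come from the standard fact that product distributions
detect sensitivity. We include a proof for completeness.

\begin{lemma}\label{lem:sens}
If $\s(f)\ge6$, then $\Dp(f)>\s(f)/11$.
\end{lemma}

\begin{proof}
Let $x$ have $s=\s(f)$ sensitive bits, and flip each of them independently with
probability $1/s$. Consider a tree of depth at most $s/11$. If it is wrong on
$x$, then its error is at least $(1-1/s)^s>1/3$. Otherwise, it is wrong whenever
exactly one bit is flipped and that bit is not queried on $x$. This has
probability at least $\frac{10}{11}(1-1/s)^{s-1}\ge\frac{10}{11e}>\frac13$.
\end{proof}

With the relationships in Section~\ref{sec:prelim}, this gives
$\D(f)=O(\Dp(f)^6)$ for all total functions, and $\D(f)=O(\Dp(f)^2)$ for monotone
ones. So the functions in Theorem~\ref{thm:main} cannot be made monotone.

The gain in our construction is only logarithmic in the size of the gadget, which
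is why $c$ is small. Lemma~\ref{lem:sens} also shows what a much larger gain would
imply. A power $\alpha$ separation between $\R$ and $\Dp$ is in particular a power
$\alpha$ separation between $\R$ and $\s$, so any $\alpha>3$ would improve on the
cubic separation of \cite{BHT17}. We leave open whether the power $3$ can be
reached, and whether $\Q(f)$ can be super-quadratic in $\Dp(f)$.

\end{document}
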